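# Lifshitz tail of the smeared phase transition in a three-dimensional Ising model with planar defects: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetization $m$ of the three-dimensional nearest-neighbor Ising model with random planes of weak bonds has an essential singularity at the clean critical point. The result holds for every concentration and strength of the defects. We show that $\ln(1/m)$ is comparable to the thickness $\ell$ of the thinnest ordered clean slab, and that $\ell$ lies between two inverse powers of the distance from criticality. Thus $m$ obeys two-sided stretched-exponential bounds, without any scaling hypothesis. The constant predicted by extremal statistics is an upper bound for the decay rate, and it becomes exact in the limit of strong defects. We also prove that the typical local magnetization is doubly exponentially small in $\ell$.

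## I. INTRODUCTION

Quenched disorder can change a phase transition in several ways. It can alter the critical exponents [1], and rare regions free of impurities produce Griffiths singularities near the critical point [2]. Correlations in the disorder strengthen these effects. For the line defects of the McCoy–Wu model, however, the transition is still sharp [3].

Planar defects are different, because a slab without impurities can order by itself. Vojta [4] argued by extremal statistics that the transition is then smeared. The magnetization should appear at the clean critical temperature, with an exponential tail of Lifshitz type. Sknepnek and Vojta [5] supported this prediction by Monte-Carlo simulations of the nearest-neighbor model. Later developments are reviewed in Ref. [6].

Little of this has been proved. Bodineau's slab theorem [7] implies that the magnetization is positive below the clean critical temperature. An upper bound is harder, since one must exclude all other ways of ordering, including the cooperation of many nearly critical slabs. The standard method for showing that defects shift a critical point [8] loses a factor $e^{Cw}$ when the defects are a distance $w$ apart. For dilute defects, this loss outweighs the small probability of such a gap. We know of no earlier proof that the magnetization vanishes faster than every power.

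In this paper we prove the Lifshitz tail. The main new step reduces the loss $e^{Cw}$ to a stretched exponential. It uses the polynomial decay of the critical plus-boundary magnetization, recently proved by Pei [9] and by Li, Mei and Xia [10]. A second step bounds the shift of the slab critical point from below by a power of the thickness.

Section II defines the model and states the theorem. Section III contains the proofs. Section IV summarizes the results and lists the questions that remain open.

## II. THE MODEL

### A. Layered Ising model

Spins $\sigma_x=\pm1$ on $\mathbb Z^3$ have the weight $\exp(\sum_{xy}J_{xy}\sigma_x\sigma_y)$, where the sum runs over nearest-neighbor bonds. Layer $i$ is $\mathbb Z^2\times\{i\}$. Independently for each $i$, with probability $p$, all bonds between layers $i$ and $i+1$ have $J_{xy}=c\beta$ and form a *defect plane*. All other bonds have $J_{xy}=\beta$. We assume $0<p<1$ and $0\le c<1$, and put
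$$\kappa=-\ln(1-p).$$

Let $m_i$ be the magnetization of layer $i$ in the plus state. The total magnetization $m$ is the disorder average of $m_0$. By the ergodic theorem it also equals the spatial average of the $m_i$.

Let $\beta_c$ be the clean critical point and $t=\beta-\beta_c$. The clean slab $S_N=\mathbb Z^2\times\{1,\dots,N\}$ has free surfaces. Its susceptibility is $\chi_N(\beta)=\max_x\sum_y\langle\sigma_x\sigma_y\rangle_{S_N}$, and its critical point is $\beta_N=\sup\{\beta:\chi_N(\beta)<\infty\}$. The thinnest ordered slab has thickness
$$\ell=\ell(\beta)=\min\{N:\beta_N<\beta\}.$$

### B. Extremal statistics and the main result

The theory of Refs. [4,5] assumes the finite-size scaling law $\ell\simeq N_*t^{-\nu}$ and treats the ordered slabs as independent. It predicts
$$\ln(1/m)\simeq\kappa N_*t^{-\nu},\tag{1}$$
and the same asymptotics for $\ln\ln(1/m_0)$ in a typical sample. We prove the following.

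**Theorem.** *The magnetization $m$ is zero for $\beta\le\beta_c$ and positive for $\beta>\beta_c$. There are absolute constants $b,C>0$ and a constant $\kappa'=\kappa'(p,c)>0$ such that, as $t\downarrow0$,*
$$(\kappa'-o(1))\,\ell\le\ln(1/m)\le(\kappa+o(1))\,\ell,\tag{2}$$
$$t^{-b}\le\ell\le Ct^{-31}.\tag{3}$$
*Moreover, $\kappa'\to\kappa$ as $c\to0$. If $c>0$, then with probability tending to one,*
$$(\kappa'-o(1))\,\ell\le\ln\ln(1/m_0)\le(\kappa+o(1))\,\ell.\tag{4}$$

In particular, $\exp(-C\kappa t^{-31})\le m\le\exp(-\kappa't^{-b}/2)$ for small $t$. Also, $\ln(1/m)$ is of order $t^{-\nu}$ if and only if $\ell$ is.

### C. Known results used in the proof

We write $G_S$ for the zero-field two-point function on $S$ with free boundary conditions, and set it to zero if an argument lies outside $S$. The function $G^*$ is that of the clean model on $\mathbb Z^3$ at $\beta_c$. We put $\Lambda_n=[-n,n]^3$. The letter $C$ denotes absolute constants that may change from line to line. Derivatives are taken in finite boxes, and the integrated inequalities pass to infinite volume.

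We use the Griffiths and GHS inequalities [11] freely. GHS says that $\langle\sigma_x;\sigma_y\rangle$ decreases with nonnegative fields. We also need five further results.

*Lebowitz inequality* [12]. If $\langle\cdot\rangle'$ has smaller nonnegative fields than $\langle\cdot\rangle$, then for spin products $X,Y$,
$$\langle XY\rangle-\langle XY\rangle'\ge|\langle X\rangle\langle Y\rangle'-\langle X\rangle'\langle Y\rangle|.\tag{5}$$

*Simon–Lieb inequality* [13,14]. For $o\in S\subset\Lambda$,
$$G_\Lambda(o,z)\le G_S(o,z)+\sum_{x\in S,\ y\in\Lambda\setminus S}J_{xy}G_S(o,x)G_\Lambda(y,z).\tag{6}$$
The site $z$ may represent a plus boundary. The case $z\in S$ follows from the usual case by attaching a weakly coupled extra site to $z$.

*Messager–Miracle-Solé (MMS) inequalities* [15]. Fix two layers of a clean slab. Their correlation decreases along the horizontal axis $e_1$. At horizontal displacement $x$, it lies between its values at $|x|_1e_1$ and $|x|_\infty e_1$.

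*Critical bounds* [13–16]. At $\beta_c$, each face of $\Lambda_n$ contains a site $x$ with $G_{\Lambda_n}(0,x)\ge n^{-2}/C$. For $x\ne y$,
$$|x-y|^{-2}/C\le G^*(x,y)\le C|x-y|^{-1}.\tag{7}$$
The clean spontaneous magnetization is at least $\sqrt t/C$ for small $t>0$. Also $\beta_c\le\beta_N<1/2$, by comparison with the square lattice.

*One-arm bound* (Theorem 1.2 of Ref. [9]; it also follows from Theorem 1.1 of Ref. [10]). For some $a_0\in(0,1]$,
$$\langle\sigma_0\rangle^+_{\Lambda_n,\beta_c}\le Cn^{-a_0}.\tag{8}$$

## III. RIGOROUS RESULTS

### A. The method

We use the duplicate variables of Ginibre [17] in a graphical form. Closely related representations appear in Ref. [18].

Take two independent copies $\sigma,\sigma'$ of the model on a finite graph $\Lambda$. Call $x$ *red* if $\sigma_x=\sigma'_x$ and *blue* otherwise, and put
$$R_x=(\sigma_x+\sigma'_x)/2,\qquad B_x=(\sigma_x-\sigma'_x)/2.$$
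A bond between equal colors has weight $e^{2J_{xy}\sigma_x\sigma_y}$. A bond between different colors has weight 1. Given the colors, $\sigma$ is therefore an Ising model with couplings $2J$ on each color class.

Open each bond with equal colors and equal $\sigma$ with probability $1-e^{-4J_{xy}}$. Given the colors and the open bonds, the clusters have independent uniform signs. We write $\leftrightarrow_R$ and $\leftrightarrow_B$ for connection in red and blue clusters.

Fix $o\ne z$, and define the *influence* of a bond $uv$ as $D(uv)=\partial G(o,z)/\partial J_{uv}$. Let
$$P_1=P(o\leftrightarrow_Ru,\ z\leftrightarrow_Bv),\qquad P_2=P(o\leftrightarrow_Rv,\ z\leftrightarrow_Bu).$$
Expanding $E[(\sigma_o\sigma_z-\sigma'_o\sigma'_z)(\sigma_u\sigma_v-\sigma'_u\sigma'_v)]$ in $R$ and $B$ gives
$$D(uv)=4(P_1+P_2).\tag{9}$$
Expanding $E[(\sigma_o\sigma'_z-\sigma'_o\sigma_z)(\sigma_u\sigma'_v-\sigma'_u\sigma_v)]$ gives $G(o,u)G(z,v)-G(o,v)G(z,u)=4(P_1-P_2)$. This recovers Ginibre's inequality
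$$D(uv)\ge|G(o,u)G(z,v)-G(o,v)G(z,u)|.\tag{10}$$

The two arms in Eq. (9) cannot meet, because their colors differ. The next lemma lets us extend each of them separately.

For $U\subset\Lambda$, let $\mathcal F_U$ record the colors outside $U$ and the states of the bonds with both ends outside $U$. Put $\tau_U(x,y)=\frac12\langle\sigma_x;\sigma_y\rangle$, computed with plus spins on $\Lambda\setminus U$.

**Lemma 1.** *For $x,y,y'\in U$,*
$$P(x\leftrightarrow_Ry\text{ inside }U\mid\mathcal F_U)\ge\tau_U(x,y),\qquad\tau_U(x,y')\ge\tau_U(x,y)\tau_U(y,y').$$
*If $x$ has a red neighbor outside $U$, we may also require the bond to it to be open, at the cost of a factor $\tanh2J$. The same holds for blue.*

*Proof.* Given $\mathcal F_U$, the red set $\mathcal A$ has weight $Z_{\mathcal A}Z_{\mathcal A^c}$. These are Ising partition functions with couplings $2J$, except that exterior open bonds have infinite coupling and exterior closed bonds have coupling zero.

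Adding $x$ to $\mathcal A$ multiplies $Z_{\mathcal A}$ by $2\langle\cosh(2\sum_{y\in\mathcal A}J_{xy}\sigma_y)\rangle_{\mathcal A}$. By Griffiths, this factor increases with $\mathcal A$ and with the couplings. The conditional odds that $x$ is red therefore increase with $\mathcal A$. They are smallest when the whole exterior is blue and wired together.

By Holley's criterion [19], the law of $\mathcal A\cap U$ dominates this extreme law, and the extreme law is positively associated. Up to a global flip, it corresponds to $\sigma=+1$ and $\sigma'=-1$ outside $U$.

Given the colors, the connection probability is at least $F_{xy}$, the free two-point function on $\mathcal A\cap U$ with couplings $2J$. This function increases with $\mathcal A$ and satisfies $F_{xy'}\ge F_{xy}F_{yy'}$. Its mean under the extreme law is $E[R_xR_y]=\tau_U(x,y)$. Both inequalities follow.

Finally, a bond between two red sites is open with probability at least $\tanh2J$, whatever the states of the other bonds. ∎

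### B. Magnetization and susceptibility of clean slabs

Let $M_N(\beta,h)$ be the magnetization of $S_N$ in a uniform field $h>0$, averaged over the layers. We first give a criterion for order. It combines Eq. (5) with a bound on the pressure, following an idea of Refs. [12].

**Lemma 2.** *For all $N$ and $\beta$, and all $\varepsilon$ below an absolute constant,*
$$M_N(\beta+2\varepsilon,0+)\ge M_N(\beta,\varepsilon^{30})-6\varepsilon.$$

*Proof.* Put $h=\varepsilon^{30}$. It suffices to show that
$$M_N(\beta+\varepsilon,h^{3/2})\ge M_N(\beta,h)-3\varepsilon,\tag{11}$$
because we can then iterate with $\varepsilon\to\varepsilon^{3/2}$.

Let $\Delta_i\ge0$ be the increase, caused by the field, of the correlation across a bond within layer $i$. The field raises the pressure per site by an amount in $[0,h]$. The $\beta$-derivative of this amount is at least $N^{-1}\sum_i\Delta_i$. Hence $N^{-1}\sum_i\Delta_i\le h/\varepsilon$ at some $\beta'\in[\beta,\beta+\varepsilon]$. At this $\beta'$, all but a fraction $\varepsilon$ of the layers have $\Delta_i\le h/\varepsilon^2$.

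Consider such a layer, and suppose its magnetization $\mu$ at $(\beta,h)$ is at least $2\varepsilon$. For sites $o,x$ in the layer, set $\psi(x)=\langle\sigma_o\sigma_x\rangle_{\beta',0}/\langle\sigma_o\sigma_x\rangle_{\beta',h}$. The denominator is at least $\mu^2$. By Eq. (5), $\psi$ changes by at most $\Delta_i/\mu^4$ across a bond. Since $\psi(o)=1$,
$$\langle\sigma_o\sigma_x\rangle_{\beta',0}\ge\mu^2-|x-o|_1\Delta_i/\mu^2.$$

Let $Y$ be the average spin in a square of side $n=\lfloor\varepsilon^{-24}\rfloor$ in this layer. Then $\langle Y^2\rangle_{\beta',0}\ge\mu^2-\varepsilon^2$. By spin-flip symmetry, $Y\ge\mu-\varepsilon$ with probability at least $\varepsilon^2$.

Now apply the field $h^{3/2}$ in the square only, and put $\lambda=h^{3/2}n^2\ge\varepsilon^{-3}/2$. By convexity, the mean of $Y$ becomes at least
$$\lambda^{-1}\ln\langle e^{\lambda Y}\rangle_{\beta',0}\ge\mu-\varepsilon-2\lambda^{-1}\ln(1/\varepsilon)\ge\mu-2\varepsilon.$$
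By Griffiths, the layer has magnetization at least $\mu-2\varepsilon$ at $(\beta+\varepsilon,h^{3/2})$. This is trivially true if $\mu<2\varepsilon$. The exceptional layers cost at most $\varepsilon$ in the average, which proves Eq. (11). ∎

The next lemma is a quantitative version of the argument of Duminil-Copin and Tassion [14].

**Lemma 3.** *Let $\beta,\delta\le1$. If $\chi_N(\beta)>4/h$, then some layer has magnetization at least $\delta/4$ at $(\beta+\delta,h)$.*

*Proof.* Choose a finite box $\Lambda\subset S_N$ whose susceptibility $\chi=\max_o\sum_xG_\Lambda(o,x)$ at $\beta$ exceeds $4/h$, and let $o$ attain the maximum. We work at $(\beta',h)$ with $\beta'\ge\beta$.

Represent the field by bonds to an extra red site of sign $+$. Let $K$ be its cluster and $S=\Lambda\setminus K$. Then $\mu:=\langle\sigma_o\rangle=P(o\in K)$.

Given $K$, each bond from $x\in S$ to $K$ contributes a factor $e^{-2J}$ if $x$ is red and 1 if $x$ is blue. This is an antiferromagnetic coupling of $\sigma_x$ to $\sigma'_x$. After the change $\sigma'\to-\sigma'$, Griffiths' inequalities give $E[B_oB_x\mid K]\ge\frac12G_S(o,x)$.

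We have $\langle\sigma_o;\sigma_x\rangle=2E[B_oB_x]$ and $\langle\sigma_o;\sigma_x\sigma_y\rangle=2E[B_o(B_xR_y+R_xB_y)]$. Also $E[B_oB_xR_y]=E[1_{y\in K}B_oB_x]$. Hence, using GHS for the bound $1/h$,
$$\frac1h\ge\frac{\partial\mu}{\partial h}\ge E\sum_{x\in S}G_S(o,x),\qquad\frac{\partial\mu}{\partial\beta'}\ge E\sum_{x\in S,\ y\in\Lambda\setminus S,\ y\sim x}G_S(o,x).$$

If $o\in S$, summing Eq. (6) over $z$ at $\beta$ bounds $\chi$ by the first sum plus $\chi$ times the second. This remains true when the sums are evaluated at $\beta'$. Taking expectations gives
$$\partial\mu/\partial\beta'\ge1-\mu-1/(h\chi).$$
The right side is at least $1/4$ as long as $\mu\le1/2$. Integrating in $\beta'$ proves the lemma. ∎

By GHS, $M_N(\beta,0+)=0$ for $\beta<\beta_N$. The two lemmas have three consequences.

First, let $h\to0$ in Lemma 3. At $\beta_N+\delta$, some layer has spontaneous magnetization at least $\delta/4$.

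Second,
$$\chi_N(\beta_N-\delta)\le C(N/\delta)^{30}.\tag{12}$$
To see this, put $\varepsilon=\delta/(CN)$ with $C>50$ large. If the susceptibility exceeded $4\varepsilon^{-30}$, Lemma 3 would give $M_N(\beta_N-\delta/2,\varepsilon^{30})\ge\delta/(8N)$. Lemma 2 would then produce order below $\beta_N$. On $\mathbb Z^3$ all layers are equivalent, and the same proofs bound the susceptibility at $\beta_c-\delta$ by $C\delta^{-30}$.

Third, for large $N$,
$$\beta_N\le\beta_c+3N^{-1/31}.\tag{13}$$
Indeed, the slab and bulk pressures differ by at most $\beta/N$. Take $\varepsilon=N^{-1/31}$ and $h=\varepsilon^{30}$. Convexity in $h$ gives
$$M_N(\beta_c+\varepsilon,h)\ge\sqrt\varepsilon/C-2/(Nh)>6\varepsilon,$$
and Lemma 2 applies. Equation (13) is a quantitative form of Bodineau's theorem. It gives the upper bound in Eq. (3).

### C. The effect of distant defect planes

We now show that the influence of a bond varies subexponentially with its position. Put $a=a_0/1000$.

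**Lemma 4.** *Let $w$ be large. Let $\Lambda$ be a box with all sides at least $w$ and all couplings within $w^{-1/40}$ of $\beta_c$. Let $e$ be a bond, and let $f$ be a vertical bond in the column of an endpoint of $e$. If $e$ and $f$ lie within $w$ consecutive layers, then for all $o\ne z$,*
$$D(e)\le\exp(w^{1-2a})\,D(f).$$

*Proof.* Put $n=\lfloor w^{1/240}\rfloor$ and $k=\lfloor n^{a_0/2}\rfloor$. By GHS, $\tau_U$ increases with $U$. We use two kinds of moves.

- A *step* joins neighbors $x,y\in U$. It has $\tau_U(x,y)\ge1/C$, and likewise $\tau_U(x,x)\ge1/C$.
- A *jump* joins $x$ to $y$, where $|x-y|\le k$ and $x+\Lambda_{n+1}\subset U$.

For a jump, compare with the cube $x+\Lambda_n$ at $\beta_c$. Equations (7) and (8) give
$$2\tau_U(x,y)\ge k^{-2}/C-Cn^{-2a_0}-Cn^3w^{-1/40}\ge k^{-2}/(2C).$$
The last error term accounts for changing the couplings in the cube to $\beta_c$.

Choose a box $W\subset\Lambda$ of size $8n\times8n\times w$ that contains $e$ and $f$. Let $\mathcal E\in\mathcal F_W$ be the event that there are distinct sites $x,y\in W$ with the following properties:

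- either $x=o$, or $x$ has a neighbor that is joined to $o$ by a red open path outside $W$;
- either $y=z$, or $y$ has a neighbor that is joined to $z$ by a blue open path outside $W$.

Stopping the two arms in Eq. (9) where they first enter $W$ shows that $D(e)\le8P(\mathcal E)$.

Condition on an exterior configuration in $\mathcal E$, and fix such $x$ and $y$. Divide $W$ into a $2\times2\times j$ grid of blocks with sides between $4n$ and $8n$. Contract each block to a single vertex, except for the blocks containing $x$, $y$ or an endpoint of $f$.

The resulting graph is 2-connected, because $W$ stays connected when one block or one site is removed. By Menger's theorem it has two disjoint paths from $\{x,y\}$ to the endpoints of $f$. Undoing the contraction gives disjoint sets $U_1\ni x$ and $U_2\ni y$.

In each set, we can reach the endpoint of $f$ with at most $Cn^4$ steps and $Cw/k$ jumps. The steps cross the uncontracted sites, and lead to and from block centers at the ends of each run of contracted blocks. The jumps lead along straight segments between consecutive block centers.

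By Lemma 1, given $\mathcal F_{U_1}$, the red arm extends through $U_1$ with probability at least
$$\pi=\exp[-Cn^4-C(w/k)\ln k].$$
This event belongs to $\mathcal F_{U_2}$. Given $\mathcal F_{U_2}$, the blue arm extends through $U_2$ with probability at least $\pi$. Equation (9) includes both assignments of colors to the endpoints of $f$, so $D(f)\ge4\pi^2P(\mathcal E)$. Finally, $2\pi^{-2}\le\exp(w^{1-2a})$ for large $w$. ∎

We integrate this bound as in Refs. [8]. Put $\eta_w=\frac12w^{-1/40}$ and $\delta_w=\exp(-2w^{1-2a})$.

**Lemma 5.** *Let $w$ be large, and let $\Lambda$ be a box with all sides at least $w$. Let $\mathcal P$ be a family of planes of vertical bonds, such that any $w$ consecutive layers of $\Lambda$ contain one. Let $|\bar\beta-\beta_c|\le\eta_w$. Suppose that $0\le J\le\bar\beta-\eta_w$ on $\mathcal P$ and $0\le J\le\bar\beta+\delta_w$ elsewhere. Then $G_\Lambda$ is at most the clean two-point function on $\Lambda$ at $\bar\beta$.*

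*Proof.* By Griffiths, we may assume that $J$ equals its upper bounds. Interpolate linearly from the constant $\bar\beta$ to $J$. The derivative of $G_\Lambda(o,z)$ is
$$\delta_w\sum_{e\notin\mathcal P}D(e)-\eta_w\sum_{f\in\mathcal P}D(f).$$
Assign to each $e$ a bond $f\in\mathcal P$ as in Lemma 4. Each $f$ is used at most $Cw$ times, so the derivative is nonpositive. ∎

Apply Lemma 5 to $S_{N+1}$, with $w=N+1$ and with the top plane of vertical bonds removed. By Eq. (13), $\bar\beta$ may approach $\beta_{N+1}$ from below. We obtain, for large $N$,
$$\beta_N\ge\beta_{N+1}+\delta_{N+1}.\tag{14}$$
In particular $\beta_N>\beta_c$, so $\ell\to\infty$ as $t\downarrow0$.

Since $\beta_{\ell-1}\ge\beta$, Eqs. (12) and (14) give an absolute constant $N_0$ such that
$$\chi_n(\beta)\le\exp(n^{1-a})\qquad\text{for }N_0\le n\le\ell-2.\tag{15}$$
Since $\beta_\ell<\beta$, they also place $\beta$ above $\beta_{\ell+1}+\delta_{\ell+1}$. Hence some layer of $S_{\ell+1}$ has spontaneous magnetization at least
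$$\delta_{\ell+1}/4=e^{-o(\ell)}.\tag{16}$$

### D. Finite-size shift of the slab critical point

Equation (14) is too weak to give a power-law lower bound on $\ell$. We need a separate argument: if slabs were nearly critical at $\beta_c$, a stack of them would violate the infrared bound in Eq. (7).

**Lemma 6.** *For large $N$, $\beta_N-\beta_c\ge N^{-C}$.*

*Proof.* By monotonicity we may take $N$ odd. Suppose that $\beta_N-\beta_c\le1/(CN^2r_0^3)$, where $r_0$ is a length, at most a power of $N$, that is fixed below.

*Step 1: correlations in one slab.* Let $Q=[-\rho,\rho]^2\times\{1,\dots,N\}$. Let $\varphi(\rho)$ be the maximum, over sites $o$ on the axis of $Q$, of $\beta\sum G_Q(o,x)$. The sum runs over the bonds $xy$ of the slab that leave $Q$.

By Eq. (6), $\varphi(\rho)<1$ implies $\chi_N<\infty$. By continuity, $\varphi(\rho)\ge1$ at $\beta_N$. Since $|\partial_\beta\varphi|\le CN^2\rho^3$, we have $\varphi(\rho)\ge1/2$ at $\beta_c$ for all $\rho\le r_0$. From now on $\beta=\beta_c$.

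The cube bound of Sec. II C and MMS show that every site has correlation at least $N^{-2}/C$ with the nearer surface site of its column. By Griffiths, passing through the two surfaces and the middle layer, any two sites of a column have correlation at least $N^{-8}/C$. One term of $\varphi(\rho)$ is at least $1/(CN\rho)$. Using MMS again,
$$G_{S_N}(x,y)\ge\lambda/\rho,\qquad\lambda=N^{-17}/C,\tag{17}$$
whenever the horizontal $\ell^1$ distance of $x$ and $y$ is at most $\rho$, with $1\le\rho\le r_0$.

*Step 2: correlations between slabs.* The layers $j(N+1)$ divide $\mathbb Z^3$ into slabs of thickness $N$. Let $S^j$ be the slab just above layer $j(N+1)$. Fix $K$ and put $k=K(N+1)$.

Let $\mathcal L$ be a finite set of horizontal bonds in the dividing layers, all in the half-space $x_2\le0$. Give these bonds the coupling $s\in[0,\beta_c]$, and call the resulting two-point function $G_s$.

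Let $k^6\le\rho\le r_0/5$. Let $o\in S^0$, and let $y$ lie in layer $j(N+1)$ with $1\le j\le K$. Suppose that $|o_1-y_1|\le\rho$ and $o_2,y_2\in[-\rho,0]$. We claim that
$$G_s(o,y)\ge\mu/\rho,\qquad\mu=\lambda^3/C.\tag{18}$$
At the cost of a constant factor, replace $y$ by its upper neighbor, which lies in $S^j$.

Let $T$ be a grid of spacing $3k$ in the top layer of $S^0$, filling the rectangle $|x_1-o_1|\le\rho$, $\rho\le x_2\le2\rho$. For $u\in T$, let $u'$ be the site above $u$ in the bottom layer of $S^j$.

The gap between the two slabs has an odd number of layers. A cube spanning this gap has two mirror-image sites, on its top and bottom faces, with correlation at least $k^{-4}/C$. Place one such cube for each $u\in T$, and attach these two sites to $u$ and $u'$ by single bonds. The cubes are disjoint and avoid $\mathcal L$. Summing over their spins produces bonds $uu'$ of strength at least $k^{-4}/C$.

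Let $H$ be the two-point function of $S^0\cup S^j$ with bonds $uu'$ of strength $\theta\le k^{-4}/C$. By Griffiths, $H\le G_s\le G^*$. Equations (6) and (7) give
$$H(o,u')\le\theta\sum_{v\in T}G^*(o,v)G^*(v',u')\le C\theta/k^2,$$
and the same bound holds for $H(y,u)$. Equations (10) and (17) then yield
$$\partial_\theta H(o,y)\ge|T|\left[(\lambda/5\rho)^2-C\theta^2/k^4\right].$$
Here $|T|\ge\rho^2/(Ck^2)$. Integrate up to $\theta=\lambda k^2/(C\rho)$, which is allowed because $\rho\ge k^6$. This proves Eq. (18).

*Step 3: contradiction.* Take $\rho=k^6$, $r=\lceil C\rho/\mu\rceil$ and $r_0=5r$. Let $o=(0,0,1)$ and $z=(r,0,1)$. Let $\mathcal L$ consist of the $K\rho$ straight paths from $(0,x_2,j(N+1))$ to $(r,x_2,j(N+1))$, with $-\rho<x_2\le0$ and $1\le j\le K$.

Along each path, $G_s(o,\cdot)$ and $G_s(z,\cdot)$ are at least $\mu/r$, by Eq. (18) at scale $r$. At the start of the path, Eq. (18) at scale $\rho$ and Eq. (7) show that the ratio $G_s(z,\cdot)/G_s(o,\cdot)$ is at most $1/2$. At the end, it is at least 2. Summing Eq. (10) along the paths gives
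$$\partial_sG_s(o,z)\ge K\rho(\mu/r)^2\ge K\mu^3/(Cr).$$

Integrating over $s$ and using $G^*(o,z)\le C/r$ gives $K\le C\mu^{-3}$. We reach a contradiction by choosing $K$ to be a larger multiple of $\mu^{-3}$. With this choice, $r_0$ is at most a fixed power of $N$. ∎

Since $\beta_\ell<\beta$, Lemma 6 gives the lower bound in Eq. (3).

### E. Sample-to-sample fluctuations

We return to the disordered model, with $0<t$ small. Thresholds may now depend on $p$ and $c$.

For an interval $I$ of layers and $i\in I$, put
$$\Phi(i,I)=\sum J_{xy}\,G_{\mathbb Z^2\times I}((0,i),x),$$
where the sum runs over the bonds $xy$ leaving $\mathbb Z^2\times I$. Since $\beta\le1/2$, we have $\Phi(i,I)\le\chi_{|I|}(\beta)$.

When this susceptibility is finite, Eq. (6) gives
$$F(i)\le\Phi(i,I)\max_{j\text{ adjacent to }I}F(j)\tag{19}$$
for two choices of $F$. One is $F(i)=m_i$. The other is $F(i)=\Phi(i,I')$ for an interval $I'\supset I$, extended by 1 outside $I'$. The lateral boundary terms vanish along a sequence of growing boxes, because the two-point function on $\mathbb Z^2\times I$ is summable.

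Call a block of $L$ consecutive layers *good* if it contains an interval $I$, the two layers adjacent to $I$, and a layer $i\in I$ with
$$\Phi(i,I)\le e^{-A},\qquad A=L^{1-a/2}.$$
We call $i$ its *barrier*. Disjoint blocks are good independently.

Suppose that disjoint good blocks have barriers $i_{-j}<\dots<i_j$ with consecutive distances at most $n$. Suppose also that $N_0\le n\le\ell-2$ and $n^{1-a}\le A/4$. Apply Eq. (19) first at a barrier, and then to the interval between two consecutive barriers. By Eq. (15), for $|q|<j$,
$$F(i_q)\le e^{-3A/4}\max\{F(i_{q-1}),F(i_q),F(i_{q+1})\}.$$
Iterating gives
$$F(i_0)\le e^{-3jA/4}\sup F.\tag{20}$$

The next lemma is a multiscale argument of the kind used in localization theory [20].

**Lemma 7.** *There are $\kappa'>0$ and $L_0$ with the following property. Define $L_{k+1}=\lceil L_k^{a/4}\rceil L_k$. For small $t$ and $L_k\le\ell-2$, a block of length $L_k$ is bad with probability at most $e^{-\kappa'L_k}$. One can take $\kappa'\to\kappa$ as $c\to0$.*

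*Proof. Initial scale.* Let $L=L_0$ be large and $w=\lceil2\kappa^{-1}\ln L\rceil+1$. With probability at least $1-1/L$, any $w$ consecutive layers of the block contain a defect plane.

On this event, apply Lemma 5 with $\bar\beta=\beta_c-\delta_w/2$. Its hypotheses hold when $t\le\delta_w/2$ and $w$ is so large that $c\beta\le\bar\beta-\eta_w$. Let $I$ be the block without its end layers, and let $i$ be its central layer. Then $\Phi(i,I)\le2\bar\Phi(i,I)$, where $\bar\Phi$ refers to the clean model at $\bar\beta$.

The bulk susceptibility at $\bar\beta$ satisfies $\bar\chi\le C\delta_w^{-30}=L^{o(1)}$. The layer sums of the clean two-point function add up to $\bar\chi$. Hence $\bar\Phi(0,[-n,n])\le1/e$ for some $n\le4\bar\chi+1$. Iterating Eq. (19) gives
$$\bar\Phi(i,I)\le\bar\chi\exp(-\lfloor L/C\bar\chi\rfloor).$$
The block is therefore good if $L$ is large. Its probability of being bad is at most $e^{-y_0}$, with $y_0=\ln L_0$.

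*Induction.* Put $M=L_{k+1}/L_k$, $j=\lceil2M^{1-a/2}\rceil$ and $A=L_k^{1-a/2}$. For large $L_0$ we have $L_{k+1}^{1-a}\le A/4$.

Suppose that at least $2j+1$ of the $M$ sub-blocks of an $L_{k+1}$-block are good. Let $I'$ be this block without its end layers. Equation (20), with $F=\Phi(\cdot,I')$ and $\sup F\le e^{A/4}$, gives
$$\Phi(i_0,I')\le e^{A/4-3jA/4}\le\exp(-L_{k+1}^{1-a/2}).$$
The large block is then good.

Thus, if $L_k$-blocks are bad with probability at most $e^{-y_k}$, we may take $y_{k+1}=(M-2j)y_k-M$. Equivalently,
$$\frac{y_{k+1}}{L_{k+1}}=\frac{y_k}{L_k}\left(1-\frac{2j}M-\frac1{y_k}\right).$$
Here $2j/M\le6M^{-a/2}$. For large $L_0$ and $y_0$, each bracket is at least $1/2$, so $y_{k+1}\ge2y_k$. The product of the brackets therefore converges to a positive number, which tends to 1 as $L_0,y_0\to\infty$. This gives $\kappa'>0$.

*Strong defects.* Fix a large $L_0$, and let $c\le e^{-2L_0}$. If a block contains two defect planes, the interval between them has $\Phi\le c\exp(L_0^{1-a})$ by Eq. (15), so the block is good. We may therefore take $e^{-y_0}=L_0(1-p)^{L_0-2}$. Then $y_0/L_0\to\kappa$ as $L_0\to\infty$, and so $\kappa'\to\kappa$. ∎

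### F. Total and local magnetization

We can now finish the proof of the theorem. For $\beta\le\beta_c$, Griffiths' inequalities and Eq. (8) give $m=0$.

*Lower bounds.* A given window of $\ell+1$ layers contains no defect plane with probability $e^{-\kappa\ell}$. Position the window so that the layer singled out in Eq. (16) is layer 0. Griffiths' inequalities give
$$m\ge e^{-\kappa\ell-o(\ell)}.$$
This is the right inequality in Eq. (2). By monotonicity in $\beta$, it also shows that $m>0$ for all $\beta>\beta_c$.

Next let $c>0$, $\varepsilon>0$ and $X=\lceil e^{(\kappa+\varepsilon)\ell}\rceil$. With probability tending to one, one of the first $X$ disjoint windows above the origin contains no defect plane. Following a vertical path to that window gives
$$m_0\ge(\tanh c\beta)^{X(\ell+1)}e^{-o(\ell)}.$$
This is the right inequality in Eq. (4).

*Upper bounds.* Let $L$ be the largest $L_k$ not exceeding $\ell^{1-a/8}$. Then $L=o(\ell)$, and for large $\ell$,
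$$A=L^{1-a/2}\ge\tfrac12\ell^{1-7a/8}\ge4\ell^{1-a}.$$
Partition the layers into blocks of length $L$. Put $g=\lfloor(\ell-2)/L\rfloor-1$, and let $X\ge\ell^3$.

By Lemma 7, every run of $g$ consecutive blocks in $[-X,X]$ contains a good block, except with probability at most
$$2Xe^{-\kappa'gL}=2Xe^{-(\kappa'-o(1))\ell}.$$
When this holds, consecutive barriers are at most $\ell-2$ apart. There are then at least $X/\ell-2$ barriers on each side of the origin.

Apply Eq. (20) with $F(i)=m_i\le1$ to the barriers next to the origin. Then apply Eq. (19) to the interval between them. The result is $m_0\le e^{-X/\ell}$. Hence
$$\mathrm{Prob}\left(m_0>e^{-X/\ell}\right)\le2Xe^{-(\kappa'-o(1))\ell}.\tag{21}$$

The choice $X=\ell^3$ gives $m\le e^{-(\kappa'-o(1))\ell}$, the left inequality in Eq. (2). The choice $X=e^{(\kappa'-\varepsilon)\ell}$ gives the left inequality in Eq. (4). Together with Eq. (3), proved in Secs. III B and III D, this completes the proof. ∎

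## IV. CONCLUSIONS

We have proved that random planar defects give the three-dimensional Ising magnetization a Lifshitz tail at the clean critical point. The theorem covers every defect concentration and strength, including the parameters simulated in Ref. [5]. It also establishes the doubly exponential smallness of the typical local magnetization, which lay below the resolution of those simulations.

Extremal statistics treats the ordered regions as independent and takes clean slabs to be the optimal fluctuations. Equation (2) justifies the resulting estimate up to a constant factor in the exponent. The tail exponent in Eq. (1) is thereby reduced to a property of the clean model: it exists exactly when the shift exponent of clean slabs exists, and the two are reciprocal.

Two parts of the prediction remain open. First, we have not proved that the shift exponent exists, or that it equals the inverse of the bulk correlation-length exponent. The powers in Eq. (3) are far from the expected value $\nu\approx0.63$. Second, we identify the constant $\kappa$ in Eq. (1) only as an upper bound and as the limit for $c\to0$. To prove equality at fixed $c$ by our method, one would have to show that every arrangement of defect planes with positive density creates a barrier.
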